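# Proof of hypersensitivity to perturbation for the quantum sawtooth and cat maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system is hypersensitive to perturbation if lowering its entropy takes far more information about the environment than the entropy removed. We prove that the quantum sawtooth map has this property for every real parameter $K>0$, cat maps included, under random kicks that vanish in the classical limit. The result holds for all initial states, all measurements on the environment, and all tolerable entropies. Hypersensitivity sets in after a time polylogarithmic in the Hilbert-space dimension $D$, and the ratio of information to entropy reduction later reaches the optimal order $D/\log D$. For the free rotor under the same kicks, the entropy grows at most logarithmically in time.

## I. Introduction

Unitary evolution preserves the angles between state vectors, so dynamical criteria for quantum chaos usually perturb the evolution and not the initial state. One can follow the decay of fidelity [1] or the growth of entropy [2]. Schack and Caves asked instead how much must be learned about a perturbing environment to hold the entropy down. They showed that this cost grows exponentially for a large class of classically chaotic systems [3]. Following earlier simulations [4], they gave numerical evidence that it is also large for several chaotic quantum maps, among them the sawtooth and cat maps, and small for regular ones such as the free rotor [5].

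Later work modeled the trade-off for random vectors [6,7]. Scott, Brun, Caves, and Schack [7] introduced a hypersensitivity parameter $s$ and found $s\approx2.2D$ for random vectors. They studied $s$ for a family of baker's maps, by a short-time argument and by simulations over a restricted class of measurements. Fannjiang, Nonnenmacher, and Wołowski [8] proved results on the relaxation of the averaged state of noisy quantum maps. Relaxation alone does not give hypersensitivity: the vectors of an orthonormal basis average to the maximally mixed state, yet one bit of information removes a full bit of entropy. We know of no published proof of hypersensitivity for a quantized chaotic map.

Here we give one for the whole family of chaotic sawtooth maps, and we show that the regular member behaves differently. The main step is to derive the relaxation of *two* copies of the system, exposed to the same kicks, from classical mixing. Three other steps adapt known ideas. Mixing is turned into fast dissipation as in [9]. Higher moments are controlled with the Casimir operator, as Haah, Liu, and Tan did for random Pauli rotations [10]. Approximate Haar moments are turned into concentration bounds as in [11].

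Section II gives the definitions and two general limits. Section III introduces the maps and states the results. Section IV reduces hypersensitivity to a property of second moments, and Sec. V establishes that property for $K>0$. Section VI treats the free rotor, and Sec. VII concludes.

## II. Hypersensitivity to perturbation

The environment records a random perturbation history $h$, which takes the initial vector to $|\psi_h\rangle=U_h|\psi_0\rangle$. We write $\mathbb E$ for the average over histories and $\langle A\rangle=\langle\psi_h|A|\psi_h\rangle$. The averaged state $\rho_{\mathcal S}=\mathbb E|\psi_h\rangle\langle\psi_h|$ has entropy $\Delta H_{\mathcal S}$, in bits.

The joint state is diagonal in $h$. Any POVM $\{E_r\}$ on the environment therefore acts through the functions $\Lambda_r(h)=\langle h|E_r|h\rangle\ge0$, which sum to 1. We allow every countable family of such functions. Outcome $r$ has probability and conditional state

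$$
p_r=\mathbb E\Lambda_r,\qquad \rho_r=p_r^{-1}\,\mathbb E\,\Lambda_r|\psi_h\rangle\langle\psi_h| .
$$

The information gathered is $\Delta I=-\sum_rp_r\log_2p_r$. The average $\Delta H$ of the entropies of the $\rho_r$ obeys

$$
\Delta H_{\mathcal S}-\Delta H=\frac1{\ln2}\sum_rp_r\,\mathcal H(\rho_r\|\rho_{\mathcal S}),\tag{2.1}
$$

where $\mathcal H(\rho\|\sigma)={\rm tr}\,\rho(\ln\rho-\ln\sigma)$. Let $\Delta I_{\min}$ be the infimum of $\Delta I$ subject to $\Delta H\le\Delta H_{\rm tol}$. Hypersensitivity [5] means that

$$
\mathcal R=\frac{\Delta I_{\min}}{\Delta H_{\mathcal S}-\Delta H_{\rm tol}}\gg1 .
$$

We define $1/s$ as the largest entropy reduction available from a two-outcome measurement, which is how $s$ is evaluated in [7]. For Hermitian $A$ with $\|A\|\le1$, sorting the histories by the sign of $\langle A\rangle-\mathbb E\langle A\rangle$ and using Pinsker's inequality in (2.1) gives

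$$
1/s\ \ge\ \tfrac12\big(\mathbb E|\langle A\rangle-\mathbb E\langle A\rangle|\big)^2 .\tag{2.2}
$$

Two bounds at $\Delta H_{\rm tol}=\Delta H_{\mathcal S}/2$ show what can be hoped for. First, a measurement can report the nearest point of a $\frac1{10}$-net of unit vectors, which needs at most $21^{2D}$ points. It leaves $\Delta H\le1+0.01\log_2D$. Hence, for large $D$ and $\Delta H_{\mathcal S}\ge\log_2D-1$,

$$
\mathcal R\le CD/\ln D .\tag{2.3}
$$

Second, suppose each of $n$ steps offers $\mathcal M$ possible kicks. Reading the whole history with probability $\frac12$, and nothing otherwise, halves the entropy, so

$$
\mathcal R\le(2+n\log_2\mathcal M)/\Delta H_{\mathcal S}.\tag{2.4}
$$

For the binary perturbations of [5], with $n\le14$, this gives $\mathcal R\le16/\Delta H_{\mathcal S}$. With finitely many kicks, a large ratio at this tolerance and at saturated entropy requires $n\gg\ln D$. A proof must therefore reach beyond the Ehrenfest time.

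## III. Quantum sawtooth and cat maps

### A. Quantized unit square

Put $e(x)=e^{2\pi ix}$, and let $|x|_{\mathbb T}$ be the distance from $x$ to the nearest integer. The classical map on $[-\frac12,\frac12)^2$ is

$$
\kappa(q,p)=(q+p+Kq,\ p+Kq)\pmod1 .
$$

For integer $K>0$ it is a cat map. For noninteger $K$ it is discontinuous at $q=\pm\frac12$. We use one classical result: for each $K>0$ there are $C$ and $\beta<1$ such that all $C^1$ functions $a,b$ on the torus with $\int a=0$ satisfy

$$
\Big|\int\bar a\,(b\circ\kappa^m)\Big|\le C\beta^m\|a\|_{C^1}\|b\|_{C^1}.\tag{3.1}
$$

The map is mixing [12], and the exponential rate follows from the spectral gap for piecewise linear hyperbolic maps in [13, Sec. 2.2].

Let $D$ be even. The position states $|j\rangle$, with $j\in I_D=\{-D/2,\dots,D/2-1\}$ taken modulo $D$, have $\hat q|j\rangle=(j/D)|j\rangle$. The quantum map [5,14] is $T=T_0Q$, where

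$$
\langle j|T_0|l\rangle=\frac{e^{-i\pi/4}}{\sqrt D}\,e\Big(\frac{(j-l)^2}{2D}\Big),\qquad Q|j\rangle=e\Big(\frac{Kj^2}{2D}\Big)|j\rangle\quad(j\in I_D).
$$

For integers $u,v$ define the displacement operators

$$
W_{u,v}|j\rangle=e\big(u(j-v/2)/D\big)|j-v\rangle ,
$$

and put $Z=W_{1,0}$, $Y=W_{0,1}$, and $Z_m=T^{-m}ZT^m$. Direct calculation gives

$$
T_0^\dagger W_{u,v}T_0=W_{u,u+v},\qquad Z_{-1}=W_{1,-1},\qquad Z_1=Q^\dagger W_{1,1}Q .\tag{3.2}
$$

Thus $Z_m$ and $Z_{m+1}$ commute up to a phase. Moreover, $G=Z_{-1}Z_1$ is a diagonal unitary, with

$$
G|j\rangle=e\big((2+K)(j-\tfrac12)/D\big)|j\rangle\qquad(j\ne-D/2).\tag{3.3}
$$

### B. Perturbation operator

A perturbed step is $U=e^{if(\hat q)}T$, where the real periodic function $f$ is drawn independently at each step. For $k$-tuples $x,y$ of points on the circle, put

$$
\Phi_k=\mathbb E\exp\Big(i\sum_{a=1}^k[f(x_a)-f(y_a)]\Big),\qquad \delta_k=\sum_{a=1}^k[e(x_a)-e(y_a)] .
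$$

The perturbation is *admissible* if, for a constant $C_0$ and all $k,x,y$:

- (P1) every $f$ has Lipschitz constant at most $C_0$;
- (P2) $|\delta_k|^2\le C_0k^4(1-|\Phi_k|^2)$;
- (P3) $|1-\Phi_2|^2\le C_0(1-|\Phi_2|^2)$.

By (P1), a kick changes the classical momentum by only $O(1/D)$. Appendix A verifies two examples.

1. Take $f(q)=V(q-\phi)$, with $\phi$ uniform on the circle and $V$ any Lipschitz profile whose first Fourier coefficient is nonzero. The operators $\hat\Pi^{\pm1}$ of [5] are, up to phases, two translates of the profile $V=-2\pi D\alpha|q|_{\mathbb T}$. So this example includes that perturbation, at fixed $D\alpha>0$, with its apex placed at random.
2. Couple to four fresh two-state systems per step: $f=g[(l_1+\sqrt2\,l_2)\cos2\pi q+(l_3+\sqrt2\,l_4)\sin2\pi q]$, with independent uniform signs $l_i$ and any $g>0$.

### C. Statement of results

From now on $C,c>0$ denote constants that depend only on $K$ and $C_0$ and may change from line to line.

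**Theorem 1.** *Let $K>0$ and let the perturbation be admissible. There is a constant $\mu$ such that, for all sufficiently large even $D$, every initial vector, and every $n\ge(\ln D)^\mu$,*

$$
\Delta H_{\mathcal S}\ge\log_2D-2/D,\qquad cD\le s\le CD,\tag{3.4}
$$

*and, for every $\Delta H_{\rm tol}<\Delta H_{\mathcal S}$,*

$$
\mathcal R\ \ge\ \frac{c}{\ln D}\,\min\left\{\Big(\frac{n}{(\ln D)^\mu}\Big)^{1/5},\ D\right\}.\tag{3.5}
$$

The ratio is thus large after polylogarithmically many steps. By (2.4), this onset time is optimal up to the exponent when there are finitely many kicks. By (2.3), the final order $D/\ln D$ is optimal.

**Theorem 2.** *Let $K=0$ and assume (P1). For every initial vector and every $n\ge1$,*

$$
\Delta H_{\mathcal S}\le5\log_2n+C,\qquad\text{and}\qquad s\le Cn^{20}\ \text{ whenever }\ {\rm tr}\rho_{\mathcal S}^2\le\tfrac12 .
$$

*If the initial vector is a coherent state and $n\le D^{1/5}$, then $\Delta H_{\mathcal S}\le CD^{-1/5}\ln D$.*

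The purity condition excludes the case in which $s$ is large only because there is almost no entropy to remove. For a coherent state and $n\le D^{1/5}$, any fixed positive tolerance is met with no information at all once $D$ is large.

## IV. Distribution of vectors in Hilbert space

We write $\|\cdot\|$, $\|\cdot\|_1$, and $\|\cdot\|_2$ for the operator, trace, and Hilbert–Schmidt norms. Operators on $k$ copies of the system form a Hilbert space with norm $\|\cdot\|_2$. On it define

$$
M_kX=\mathbb E\,U^{\otimes k}XU^{\dagger\otimes k}.
$$

Let $P_k$ be the same average over Haar-random unitaries. It is the orthogonal projector onto the span of the permutations of the copies, and $M_kP_k=P_kM_k=P_k$.

Let $B^{(a)}$ denote $B$ acting on copy $a$, and put $\Sigma(B)=\sum_aB^{(a)}$. In the position basis, averaging over a kick multiplies the entry $X(x,y)$ by $\Phi_k(x,y)$. Taking the commutator with $\Sigma(Z)$ multiplies it by $\delta_k(x,y)$.

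### A. General theory

**Proposition 1.** *Let $k$ be even, $4\le k\le D$, and suppose $\|M_j^n-P_j\|\le D^{-2j}$ for $1\le j\le k$. Then (3.4) holds, and $\mathcal R\ge ck/\ln D$ at every tolerance.*

*Proof.* The case $j=1$ puts every eigenvalue of $\rho_{\mathcal S}$ within $D^{-2}$ of $1/D$. This gives the entropy bound.

Let $A$ be traceless and Hermitian, with eigenvalues $a_i$. For a Haar vector, $\langle A\rangle$ has the law of $\sum a_i\xi_i/\sum\xi_i$, where the $\xi_i$ are independent standard exponential variables. This quotient is independent of its denominator, and $\mathbb E(\sum\xi_i)^j\ge D^j$. Bernstein's inequality for $\sum a_i(\xi_i-1)$ then gives, for even $j$,

$$
\big(\mathbb E\langle A\rangle^j\big)^{1/j}\le C\big(\sqrt j\,\|A\|_2+j\|A\|\big)/D .\tag{4.1}
$$

The $j$th moment of our ensemble differs from the Haar moment by at most $\|A\|_2^jD^{-2j}$. So (4.1) holds for our ensemble too, for even $j\le k$.

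Fix an outcome $r$ with probability $p$. The quantity $p\,{\rm tr}A(\rho_r-\rho_{\mathcal S})$ is the covariance of $\Lambda_r$ and $\langle A\rangle$, and $\Lambda_r$ has variance at most $p(1-p)$. With $j=2$ in (4.1) we get $\|\rho_r-\rho_{\mathcal S}\|_2^2\le C(1-p)/(pD^2)$. The standard bound $\mathcal H(\rho\|\sigma)\le{\rm tr}[(\rho-\sigma)^2\sigma^{-1}]$ yields

$$
p\,\mathcal H(\rho_r\|\rho_{\mathcal S})\le C(1-p)/D .\tag{4.2}
$$

Summing over two outcomes gives $s\ge cD$.

For the reverse bound, take a traceless $A$ with eigenvalues $\pm1$. The variance of $\langle A\rangle$ is at least $c/D$, since its Haar value is $1/(D+1)$. Its fourth moment is at most $C/D^2$. Hölder's inequality gives $\mathbb E|\langle A\rangle-\mathbb E\langle A\rangle|\ge c/\sqrt D$, and (2.2) gives $s\le CD$.

By (2.1), it remains to show that every outcome satisfies

$$
\mathcal H(\rho_r\|\rho_{\mathcal S})\le C\,\frac{\ln D}{k}\,\ln\frac1p .\tag{4.3}
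$$

For $p\ge\frac12$ this follows from (4.2). For $p<e^{-k}$ it follows because the left side is at most $\ln2D$.

In the remaining range, let $j\le k$ be the least even integer with $j\ge\ln(1/p)$. Put $\mathcal H_0=\mathcal H(\rho_r\|1/D)$ and $A=\ln[(1+D\rho_r)/2]$. For all $x\ge0$,

$$
c\ln^2\frac{1+x}2\ \le\ x\ln x-x+1\ \le\ C(x-1)\ln\frac{1+x}2 ,
$$

as one checks at $x=0$, $1$, and $\infty$. Summing over the eigenvalues of $D\rho_r$ gives $\|A\|_2^2\le CD\mathcal H_0$ and $\mathcal H_0\le C\,{\rm tr}A(\rho_r-1/D)$. Also $\|A\|\le\ln D$. Apply Hölder's inequality and (4.1) to the traceless part of $A$. Since $p^{-1/j}\le e$,

$$
\mathcal H_0\le C\sqrt{j\mathcal H_0/D}+Cj\ln D/D ,
$$

so $\mathcal H_0\le Cj\ln D/D$. Finally, $\mathcal H(\rho_r\|\rho_{\mathcal S})\le\mathcal H_0+C/D$, $j\le C\ln(1/p)$, and $k\le D$. This proves (4.3). ∎

### B. From second moments to all moments

**Proposition 2.** *If $\|M_2^{n}-P_2\|\le D^{-3}$, then $\|M_k^{n+1}-P_k\|\le1-ck^{-4}$ for all $k\ge1$.*

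*Proof.* Let $\|X\|_2=1$ and $P_kX=0$. Put $X_n=M_k^nX$, and let $h$ be an $n$-step history. Then

$$
\mathbb E\|U_h^{\otimes k}XU_h^{\dagger\otimes k}-X_n\|_2^2=1-\|X_n\|_2^2 .
$$

By (P2),

$$
\|[\Sigma(Z_1),X_n]\|_2^2\le Ck^4\big(\|X_n\|_2^2-\|X_{n+1}\|_2^2\big).
$$

Since $\|\Sigma(Z_1)\|\le k$, these two relations give, with $B_h=U_h^\dagger Z_1U_h$,

$$
\mathbb E\|[\Sigma(B_h),X]\|_2^2\le Ck^4\big(1-\|X_{n+1}\|_2^2\big).\tag{4.4}
$$

Regard $B_h$ as a random vector in the space of traceless matrices. The entries of its second-moment matrix are those of $\mathbb E\,B_h\otimes B_h^\dagger=(M_2^n)^*(Z_1\otimes Z_1^\dagger)$. By hypothesis, this matrix is within $D^{-2}$ of its Haar value, which is $D/(D^2-1)$ times the identity. It is therefore at least $1/(2D)$. So the left side of (4.4) is at least

$$
\frac1{2D}\sum_\nu\|[\Sigma(t_\nu),X]\|_2^2 ,
$$

where $t_\nu$ is an orthonormal basis of traceless Hermitian matrices.

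The sum is the expectation of the Casimir operator of $SU(D)$. On the irreducible representation with highest weight $(\lambda_i)$, normalized by $\sum\lambda_i=0$, it equals $\sum_i\lambda_i^2+\sum_{i<j}(\lambda_i-\lambda_j)$. This is at least $D-1$ unless the representation is trivial. Since $P_kX=0$, the left side of (4.4) is at least $\frac14$. ∎

## V. Results for the chaotic maps

In this section $K>0$, $D$ is large, and $L=\lceil C_1\ln D\rceil$ with $C_1$ a sufficiently large constant.

### A. One copy

Expand $B=D^{-1/2}\sum_{u,v\in I_D}b_{uv}W_{u,v}$ and define its symbol $a_B=\sum b_{uv}\,e(uq+vp)$. Then $\|a_B\|_{L^2}=\|B\|_2$. Put $\mathcal G(B)=\|[Z,B]\|_2+\|[Y,B]\|_2$.

**Lemma 1.** *If $\|B\|_2=1$ and $\mathcal G(B),\mathcal G(T^\dagger BT)\le\epsilon\le1$, then*

$$
\|a_{T^\dagger BT}-a_B\circ\kappa\|_{L^2}\le C(\epsilon^{1/2}+D^{-1/2}).
$$

The proof is in Appendix B. Unlike the Egorov theorem of [15], which concerns fixed observables, the lemma applies to symbols that vary almost on the scale $1/D$.

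**Proposition 3.** *Every operator $B$ satisfies*

$$
\|B-{\rm tr}B/D\|_2\le CL^2\max_{0\le m\le L}\|[Z_m,B]\|_2 .
$$

*Proof.* Take $B$ traceless with $\|B\|_2=1$, and call the maximum $\epsilon$. We may assume $\epsilon\le\frac13$. By (3.2), $\mathcal G(T^mBT^{-m})\le3\epsilon$ for $1\le m\le L$. The symbols $a_m$ of these operators have mean zero, unit $L^2$ norm, and $C^1$ norm at most $CD^2$. Lemma 1 gives

$$
\|a_1-a_L\circ\kappa^{L-1}\|_{L^2}\le CL(\epsilon^{1/2}+D^{-1/2}).
$$

Take the inner product with $a_1$ and use (3.1):

$$
1\le CD^4\beta^{L-1}+CL(\epsilon^{1/2}+D^{-1/2}).
$$

For large $C_1$ and $D$ this forces $\epsilon\ge c/L^2$. ∎

### B. Displacements near the Ehrenfest time

Near the Ehrenfest time, a high harmonic of $Z_t$ acts as a displacement in position, up to a small error from diffraction. Put $\|B\|_{\rm av}=\|B\|_2/\sqrt D$. For a positive integer $w$, let $v_0=0$, $v_1=w$, and $v_{t+1}=(2+K)v_t-v_{t-1}$.

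**Lemma 2.** *Suppose $w\ge C$, $t\ge1$, and $\theta=v_t/D\le c$. Then $Z_t^w=B^\sharp+R$, where*

$$
\|B^\sharp\|\le3,\qquad\|R\|_{\rm av}\le C(w^{-1/6}+\theta^{1/2}),
$$

*and $B^\sharp$ only lowers the position, by amounts in $[\theta/2,3\theta/2]$.*

*Proof.* We follow the labels $(u,v)$ that carry most of the weight. Conjugation by $T_0$ moves them exactly, by (3.2).

To treat $Q$, let $B$ be unitary and within $\tau$, in $\|\cdot\|_{\rm av}$, of the span of a set of $W_{u,v}$. Suppose all these labels have $|v|\le\eta D/2$, where $1/D\le\eta\le\frac18$. Let $\chi$ be the trapezoidal function equal to 1 for $|q|\le\frac12-2\eta$ and 0 for $|q|\ge\frac12-\eta$. Unitarity gives $\|B(1-\chi(\hat q))\|_{\rm av}\le C\sqrt\eta$. On the support of $\chi$ no displacement crosses the discontinuity, so

$$
Q^\dagger W_{u,v}\chi(\hat q)Q=e(-Kv^2/2D)\,W_{u,v}\,e(Kv\hat q)\chi(\hat q).
$$

The $l$th Fourier coefficient of $e(Kvq)\chi(q)$ is at most $C/[\eta(l-Kv)^2]$. Dropping the terms with $|l-Kv|>\varrho$, for $\varrho\ge1$, changes this function uniformly by at most $C/(\eta\varrho)$. The errors for different $v$ are orthogonal. Hence $Q^\dagger BQ$ is within

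$$
\tau+C\sqrt\eta+C/(\eta\varrho)\tag{5.1}
$$

of the span of the displacements with labels $(u+l,v)$, $|l-Kv|\le\varrho$.

Apart from the spread $\varrho$, a full step acts as $(u,v)\mapsto(u+K(u+v),\,u+v)$. This linear map has eigenvalues $\lambda^{\pm1}$ with $\lambda>1$. Starting from $(w,0)$, the second coordinate after $i\ge1$ steps is $v_i$, which is of order $w\lambda^i$. At step $i$ choose

$$
\varrho_i=(w\lambda^i)^{1/2},\qquad\eta_i=\max\{(w\lambda^i)^{-1/3},\,Cw\lambda^i/D\}.
$$

The accumulated spread is at most $C\sum_{l\le i}\lambda^{i-l}\varrho_l\le Cw^{1/2}\lambda^i$, so the condition on $|v|$ holds at every step. The errors (5.1) form geometric series with total at most $C(w^{-1/6}+\theta^{1/2})$. Up to this error, $Z_t^w$ contains only labels with $|v/D-\theta|\le\theta/4$.

Define $B^\sharp$ by multiplying the entries $\langle j-v|Z_t^w|j\rangle$ by a trapezoidal function of $v/D$, equal to 1 within $\theta/4$ of $\theta$ and 0 beyond $\theta/2$. The bound on $R$ follows. The trapezoid is twice one unit triangle minus another. Multiplication by a unit triangle is an average of conjugations by powers of $Z$, with phases, because its Fourier coefficients have absolute sum 1. Hence $\|B^\sharp\|\le3$. ∎

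### C. Two copies

Let $S$ be the swap of two copies.

**Proposition 4.** *There is a constant $\mu_0$ such that every two-copy operator with $\|X\|_2=1$ and ${\rm tr}X={\rm tr}XS=0$ satisfies*

$$
\max_{0\le m\le3L}\|[\Sigma(Z_m),X]\|_2>L^{-\mu_0}.
$$

The idea is as follows. An operator that nearly commutes with $\Sigma(Z_m)$ pairs its two row positions with its two column positions, either directly or crosswise. The pairing can change only when the copies have special separations, and Lemma 2 makes these rare. Once the pairing is fixed, Proposition 3 applies to each copy.

*Proof.* Suppose all the commutators have norm at most $\epsilon=L^{-\mu_0}$. The constants below do not depend on $\mu_0$, and $D$ is taken large after $\mu_0$ is fixed. Set

$$
\eta=\epsilon^{1/20},\qquad\eta'=\epsilon^{1/2},\qquad N=\lceil\epsilon^{-1/4}\rceil ,
$$

and let $w$ be an odd integer within 1 of $\epsilon^{-1/4}$. We write $\gamma$ for any bound of the form $CL^2\epsilon^c$. We use that $\|[B^\dagger,X]\|_2=\|[B,X]\|_2$ for normal $B$.

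*Step 1: each copy is nearly maximally mixed.* We have $\|[\Sigma(Z_m),XX^\dagger]\|_1\le2\epsilon$. So either reduced state $\sigma$ of $XX^\dagger$ satisfies $\|[Z_m,\sigma]\|_1\le2\epsilon$. The Powers–Størmer inequality $\|\sqrt\sigma-\sqrt{\sigma'}\|_2^2\le\|\sigma-\sigma'\|_1$ [16] gives $\|[Z_m,\sqrt\sigma]\|_2\le\sqrt{2\epsilon}$.

By Proposition 3, $\sqrt\sigma$ is within $\gamma$ of the scalar ${\rm tr}\sqrt\sigma/D\le D^{-1/2}$. Consequently every one-copy operator $R$ obeys

$$
\|R^{(a)}X\|_2=\|R\sqrt\sigma\|_2\le\|R\|_{\rm av}+\gamma\|R\|\qquad(a=1,2).\tag{5.2}
$$

Steps 2–4 are written at time 0 and use the commutators at times $-1,\dots,L$. After conjugation by $T^m\otimes T^m$, they apply at each time $m$ with $1\le m\le L+1$.

*Step 2: no separation of the copies carries much weight.* For unit complex numbers with sum $\zeta$, and odd $w$,

$$
z_1^w+z_2^w=2e^{iw\arg\zeta}\,\mathsf T_w(|\zeta|/2),
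$$

where $\mathsf T_w$ is the Chebyshev polynomial. Since $\mathsf T_w(0)=0$ and $|\mathsf T_w'|\le w^2$, the right side is $Cw^3$-Lipschitz in $\zeta$. Working in the eigenbasis of $Z_t$, we find for $B=Z_t^w$ that

$$
\|[\Sigma(B),X]\|_2\le Cw^3\epsilon\le\gamma .\tag{5.3}
$$

Fix a point $\phi$ of the circle. Let $\Pi_r$ project onto the positions with $|x_1-x_2-\phi|_{\mathbb T}\le r$, and put $\Omega(r)=\|\Pi_rX\|_2$. Let $w/D\le r\le c$. Since $v_{t+1}/v_t\le2+K$, there is a $t\le L$ with $\theta=v_t/D\in[5r,5(2+K)r]$. By (5.3),

$$
\Pi_rX=\Pi_rB^{(1)\dagger}X\,\Sigma(B)-\Pi_rB^{(1)\dagger}B^{(2)}X+O(\gamma).
$$

Insert the decomposition of Lemma 2 in the factors to the left of $X$, using

$$
B^{(1)\dagger}B^{(2)}=B^{\sharp(1)\dagger}B^{\sharp(2)}+B^{(2)}R^{(1)\dagger}+B^{\sharp(1)\dagger}R^{(2)} .
$$

The terms containing $R$ are bounded by (5.2). Both $B^{\sharp(1)\dagger}$ and $B^{\sharp(1)\dagger}B^{\sharp(2)}$ raise $x_1-x_2$ by amounts in $[\theta/2,3\theta]$. After multiplication by $\Pi_r$, they therefore act only on the range of $\Pi_{\Gamma r}-\Pi_r$, where $\Gamma=16(2+K)$. Their norms are at most 3 and 9, and $\|\Sigma(B)\|\le2$. Thus

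$$
\Omega(r)\le15\big[\Omega(\Gamma r)^2-\Omega(r)^2\big]^{1/2}+C\sqrt r+\gamma ,
$$

and so

$$
\Omega(r)^2\le\tfrac{450}{451}\,\Omega(\Gamma r)^2+Cr+\gamma^2 .
$$

Iterating until the radius is of order one gives $\Omega(r)\le Cr^c+\gamma$. In particular, $\Omega(2\eta)\le\gamma$ for every $\phi$.

*Step 3: the two pairings.* Let $\Xi$ be the finite subset of the circle consisting of $\frac12$ and the points $i/(2+K)$, for integers $|i|\le3+K$. Put

$$
\ell(x)=\min\{{\rm dist}(x_1-x_2,\Xi),\ |x_1-\tfrac12|_{\mathbb T},\ |x_2-\tfrac12|_{\mathbb T}\}.
$$

By Step 2 and (5.2), the rows of $X$ with $\ell(x)<2\eta$ have total norm at most $\gamma$.

Let $d(x,y)=\max_a|x_a-y_a|_{\mathbb T}$ and $\bar y=(y_2,y_1)$. We claim that $\ell(x)\ge\eta$ implies

$$
\min\{d(x,y),d(x,\bar y)\}\le|\delta_2(x,y)|/\eta^2 .\tag{5.4}
$$

Write $z_a=e(x_a)$, $z_a'=e(y_a)$, and $\zeta=z_1+z_2$. Then $|\zeta|\ge4\eta$ and $|z_1-z_2|\ge4\eta$. The identity $\zeta=z_1z_2\bar\zeta$ and its primed version give $|z_1z_2-z_1'z_2'|\le2|\delta_2|/|\zeta|$. Hence

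$$
|(z_1'-z_1)(z_1'-z_2)|=|z_1z_2-z_1'z_2'-\delta_2z_1'|\le|\delta_2|/\eta .
$$

One factor on the left is at least $2\eta$, so $z_1'$ is within $|\delta_2|/(2\eta^2)$ of one of the $z_a$. Then $z_2'$ is within $|\delta_2|/\eta^2$ of the other, which proves (5.4).

Let $\omega$ be the continuous function equal to 0 on $[0,1]$, equal to 1 on $[2,\infty)$, and linear in between. Define

$$
\chi(x,y)=\omega\big(\ell(x)/\eta\big)\,\big[1-\omega\big(d(x,y)/\eta'\big)\big].
$$

Let $X_\parallel$ and $X_\times$ be the entrywise products of $\chi$ with $X$ and with $XS$. The entries of $X-X_\parallel-X_\times S$ vanish unless $\ell(x)<2\eta$ or, by (5.4), $|\delta_2|\ge\eta^2\eta'$. Therefore

$$
\|X-X_\parallel-X_\times S\|_2\le\gamma+\epsilon/(\eta^2\eta')\le\gamma .\tag{5.5}
$$

*Step 4: the pairing persists to neighboring times.* The support of $\chi$ is within $2\eta'$ of the diagonal and avoids the discontinuity. With (3.3), this gives

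$$
\|[Z^{(a)},X_\parallel]\|_2+\|[G^{(a)},X_\parallel]\|_2\le C\eta' .\tag{5.6}
$$

The operators $Z_{\pm1}$ move the position by a single lattice site, and $\chi$ has Lipschitz constant at most $C/\eta'$. So

$$
\|[\Sigma(Z_{\pm1}),X_\parallel]\|_2\le\epsilon+C/(D\eta')\le C\eta' .
$$

Put $\Delta_a=[Z_{-1}^{\dagger(a)},X_\parallel]$. Since $Z_1=Z_{-1}^\dagger G$, the last two displays imply

$$
\Delta_1+\Delta_2=O(\eta'),\qquad\Delta_1G^{(1)}+\Delta_2G^{(2)}=O(\eta').
$$

Hence $\Delta_1(G^{(1)}-G^{(2)})=O(\eta')$. Every nonzero column $y$ of $\Delta_1$ has $\ell(y)\ge\eta/2$. On these columns $|G^{(1)}-G^{(2)}|\ge c\eta$, by (3.3) and the choice of $\Xi$. Thus $\|\Delta_1\|_2\le C\eta'/\eta$, and with (5.6),

$$
\|[Z_\tau^{(1)},X_\parallel]\|_2\le C\eta'/\eta\qquad(\tau=-1,0,1).\tag{5.7}
$$

Define the contractions

$$
\mathcal D_\tau X=\frac1N\sum_{i=0}^{N-1}(Z_\tau^i\otimes1)X(Z_\tau^{-i}\otimes1).
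$$

By (5.7), $\|\mathcal D_\tau X_\parallel-X_\parallel\|_2\le CN\eta'/\eta\le\gamma$ for $\tau=-1,0,1$. The entries of $X_\times S$ have $|x_1-y_1|_{\mathbb T}\ge\eta/2$, so $\|\mathcal D_0(X_\times S)\|_2\le1/(N\eta)\le\gamma$. With (5.5) we obtain

$$
\|\mathcal D_0X-X_\parallel\|_2\le\gamma,\qquad\|\mathcal D_{\pm1}\mathcal D_0X-\mathcal D_0X\|_2\le\gamma .\tag{5.8}
$$

*Step 5: conclusion.* Return to the original time labels. The maps $\mathcal D_m$ and $\mathcal D_{m+1}$ commute exactly, because $Z_m$ and $Z_{m+1}$ commute up to a phase. So (5.8), applied at times $m$ and $m+1$, gives $\|\mathcal D_{m+1}X-\mathcal D_mX\|_2\le\gamma$.

The operator $X_*=\mathcal D_1X$ is therefore within $L\gamma$ of the part $X_\parallel$ formed at any time $1\le m\le L+1$. By (5.6),

$$
\|[Z_m^{(a)},X_*]\|_2\le L\gamma\qquad(a=1,2;\ 1\le m\le L+1).
$$

Square the inequality of Proposition 3 and replace the maximum by a sum. In this form it remains true with a second copy present as a spectator, and it applies to any $L+1$ consecutive times. Apply it to each copy in turn. Since ${\rm tr}X_*={\rm tr}X=0$, we get $\|X_*\|_2\le L^4\gamma$. So at time 1, $\|X_\parallel\|_2\le L^4\gamma$.

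The operator $XS$ satisfies the same hypotheses as $X$, so $\|X_\times\|_2\le L^4\gamma$ as well. Now (5.5) gives $1\le CL^6\epsilon^c$. This is false for $\mu_0=7/c$ and large $D$. ∎

### D. Proof of Theorem 1

Let $\|X\|_2=1$ and $P_2X=0$. Put $X_m=M_2^mX$, and let $X_m'$ be $X_m$ conjugated by $T\otimes T$. By (P2) and (P3),

$$
\|[\Sigma(Z),X_m']\|_2^2+\|X_{m+1}-X_m'\|_2^2\le C\big(\|X_m\|_2^2-\|X_{m+1}\|_2^2\big).
$$

Summing the deviations from the unperturbed evolution and using the Cauchy–Schwarz inequality gives

$$
\max_{1\le m\le3L+1}\|[\Sigma(Z_m),X]\|_2^2\le CL\big(1-\|X_{3L+1}\|_2^2\big).
$$

Proposition 4, shifted by one step, bounds the left side below by $L^{-2\mu_0}$. Hence

$$
\|M_2^{3L+1}-P_2\|\le1-cL^{-2\mu_0-1},
$$

and $\|M_2^{n_0}-P_2\|\le D^{-3}$ for some $n_0\le CL^{2\mu_0+3}$.

By Proposition 2, $\|M_j^n-P_j\|\le D^{-2j}$ whenever $n\ge j^5n_1$, where $n_1=CL^{2\mu_0+4}$. Take $\mu=2\mu_0+5$, and let $k$ be the largest even integer not exceeding $\min\{(n/n_1)^{1/5},D\}$. For large $D$ and $n\ge(\ln D)^\mu$ we have $k\ge4$. Proposition 1 now gives (3.4) and (3.5). ∎

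## VI. Results for the free rotor

We prove Theorem 2. For $K=0$, Eq. (3.2) gives $Z_m=W_{1,m}$. The operator $T^{-n}U_h$ is a product of $n$ unitaries, the $m$th being a Lipschitz function of $Z_m$.

By Jackson's theorem, each of these functions is uniformly within $C/J$ of a trigonometric polynomial of degree at most $J$ and modulus at most 1. So $T^{-n}|\psi_h\rangle$ is within $Cn/J$ of the span of the vectors $W_{u,v}|\psi_0\rangle$ with $|u|\le nJ$ and $|v|\le n^2J$.

Taking $J=2^in$ for $i=0,1,\dots$ gives nested subspaces of dimension at most $9\cdot4^in^5$. The averaged state has weight at most $C4^{-i}$ outside the $i$th subspace. Dephasing between the successive orthogonal layers cannot lower the entropy. The layer weights have bounded Shannon entropy and bounded mean index, so $\Delta H_{\mathcal S}\le5\log_2n+C$.

Next fix $i$ so large that every perturbed vector is within $\frac1{10}$ of one subspace, of dimension $d\le Cn^5$. Let $P$ be its projector and $A_\nu$ an orthonormal basis of the Hermitian operators on it. If ${\rm tr}\rho_{\mathcal S}^2\le\frac12$, then

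$$
\sum_{\nu=1}^{d^2}{\rm Var}\langle A_\nu\rangle=\mathbb E\|P\psi_h\|^4-\|P\rho_{\mathcal S}P\|_2^2\ge\tfrac13 .
$$

Some $A_\nu$ thus has variance at least $1/(3d^2)$, and hence mean absolute deviation at least $1/(6d^2)$. Equation (2.2) gives $s\le72d^4\le Cn^{20}$.

Finally, a coherent state obeys $\|(Z-z)\psi_0\|+\|(Y-y)\psi_0\|\le C/\sqrt D$ for some phases $z,y$. So $\|(Z_m-z_m)\psi_0\|\le Cm/\sqrt D$ for a phase $z_m$. By (P1) and telescoping, each $|\psi_h\rangle$ is within $Cn^2/\sqrt D$ of $T^n|\psi_0\rangle$, up to a phase. Then $\rho_{\mathcal S}$ has an eigenvalue at least $1-Cn^4/D$, which gives the last claim. ∎

## VII. Conclusion

Under the same weak kicks, the chaotic sawtooth maps and the free rotor differ sharply. After polylogarithmically many steps a chaotic map has essentially maximal entropy and $s$ of order $D$, as random vectors do. At that time the rotor has entropy $O(\ln\ln D)$, and its $s$ is at most polylogarithmic whenever its state is appreciably mixed. For these maps, the distinction seen numerically in [5] is thus a theorem, valid against all measurements and for a broad class of perturbations.

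Several things are not proved here. The strictly binary perturbation of [5], with the apex of the profile fixed, does not satisfy (P2). We have not treated the kicked top or the baker's maps. The exponent $\mu$ from our proof is large, and there is a gap between the growth $n^{1/5}$ in (3.5) and the linear bound (2.4). Closing these gaps would show whether the onset of hypersensitivity defines a quantum counterpart of the Kolmogorov–Sinai entropy.

## Appendix A: Admissible perturbations

Condition (P1) is clear in both examples.

In the first example put $F(\phi)=\sum_a[V(x_a-\phi)-V(y_a-\phi)]$. This function has mean zero and Lipschitz constant at most $Ck$. Its first Fourier coefficient shows that $\|F\|_{L^2}\ge c|\delta_k|$. Also

$$
1-|\Phi_k|^2=\iint\big[1-\cos(F(\phi)-F(\phi'))\big]\,d\phi\,d\phi' .
$$

If $\sup|F|\le1$, the integral is at least $\frac12\|F\|_{L^2}^2$, while $|1-\Phi_k|\le\|F\|_{L^2}$. Both (P2) and (P3) follow.

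Otherwise $F$ takes the value 0 and one of the values $\pm1$. It stays within $\frac14$ of each on an interval of length $c/k$, so the integral is at least $c/k^2$. Since $|\delta_k|\le2k$, both conditions follow again.

In the second example, $\Phi_k$ is the product of $\cos t\,\cos\sqrt2t$ over $t=g\,{\rm Re}\,\delta_k$ and $t=g\,{\rm Im}\,\delta_k$. For integers $a\ne0$ and $b$ we have $|\sqrt2a-b|\ge1/(\sqrt2|a|+|b|)$. Applying this to the integers nearest $t/\pi$ and $\sqrt2t/\pi$ when $|t|>\pi/2$, and using $|\sin t|\ge2|t|/\pi$ otherwise, gives

$$
\max\{|\sin t|,|\sin\sqrt2t|\}\ge c|t|/(1+|t|)^2 .
$$

This implies (P2). Since $|1-\Phi_2|\le C|\delta_2|$, (P3) follows from (P2).

## Appendix B: Proof of Lemma 1

The commutators with $Z$ and $Y$ multiply the norm of the $(u,v)$ term by $2|\sin(\pi v/D)|$ and $2|\sin(\pi u/D)|$. Therefore $\|\nabla a_B\|_{L^2}\le CD\,\mathcal G(B)$.

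Put $B'=T_0^\dagger BT_0$ and $B''=Q^\dagger B'Q$. By (3.2), $\mathcal G(B')\le2\epsilon$. The terms of $a_B$ with $|u|,|v|<D/4$ are transformed exactly by the shear $(q,p)\mapsto(q+p,p)$, and the remaining terms have norm at most $C\epsilon$. So it suffices to compare $a_{B''}(q,p)$ with $a_{B'}(q,p+Kq)$.

Write $a_{B'}=\sum_vb_v(q)e(vp)$ and $a_{B''}=\sum_v\tilde b_v(q)e(vp)$. Then, with $L^2$ norms,

$$
\sum_v\big(\|\partial b_v\|^2+\|\partial\tilde b_v\|^2+v^2\|b_v\|^2\big)\le C\epsilon^2D^2 .\tag{B1}
$$

We must show that $\sum_v\|\tilde b_v-e(Kvq)b_v\|^2\le C(\epsilon+1/D)$, with $q\in[-\frac12,\frac12)$.

For $j\in I_D$, let $c_j=(j-v/2)/D$, and let $j'\in I_D$ be congruent to $j-v$. Since $\langle j'|B'|j\rangle=D^{-1/2}b_v(c_j)$, we have

$$
\tilde b_v(c_j)=\vartheta_j\,b_v(c_j),\qquad\vartheta_j=e\big(K(j^2-j'^2)/2D\big).
$$

Replace $b_v$ and $\tilde b_v$ on each cell $[c_j,c_j+1/D)$ by their values at $c_j$. By (B1), the total squared error is at most $C\epsilon^2$.

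If $j'=j-v$, the cell lies in $[-\frac12,\frac12)$ and $\vartheta_j=e(Kvc_j)$. This differs from $e(Kvq)$ on the cell by at most $C|v|/D$, which contributes another $C\epsilon^2$. For integer $K$ the same estimate holds on every cell, by periodicity, and we are done.

For noninteger $K$ it remains to bound $D^{-1}\sum|b_v(c_j)|^2$ over the pairs $(v,j)$ with $j'\ne j-v$. For each $v$ these $j$ form an interval. The terms with $|v|>cD$ contribute at most $C\epsilon^2$, by (B1). For smaller $|v|$, consecutive indices in the interval satisfy

$$
\vartheta_{j+1}/\vartheta_j=e(Kv/D\pm K),
$$

which is bounded away from 1. Hence

$$
|b_v(c_j)|\le C\big(|\tilde b_v(c_{j+1})-\tilde b_v(c_j)|+|b_v(c_{j+1})-b_v(c_j)|\big).
$$

By (B1) these indices contribute at most $C\epsilon^2$. This leaves only the last index of each interval. Their total contribution is at most

$$
\frac1D\sum_v\sup|b_v|^2\le\frac1D\sum_v\big(\|b_v\|^2+2\|b_v\|\,\|\partial b_v\|\big)\le\frac1D+C\epsilon .\qquad∎
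$$
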